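\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\Hc{{\mathcal H}}
\def\X{{\mathcal X}}
\def\Sc{{\mathcal S}}
\def\O{{\mathcal O}}
\def\hh{{\mathfrak h}}
\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}
\def\1{{\bf 1}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\slim}{s-lim}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $L^2$ threshold for repulsive quadratic potentials]{The $L^2$ threshold for the Schr\"odinger equation with repulsive quadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\Delta+U+V$ in any space dimension, where $U$ is an arbitrary second order polynomial with at least one repulsive direction. We prove that the absolutely continuous part of this operator is unitarily equivalent to $-\Delta+U$ as soon as the oscillations of $V$, measured at the scale of the local wavelength, are square summable in the variable $\ln|x|$. This covers potentials decaying like $(\ln|x|)^{-1/2-\e}$, with no regularity, and bounded H\"older potentials, with no decay. Square summability is optimal. The proof rests on the construction of an asymptotic position, and on a radiation estimate which uses no derivative of $V$. Under the short range condition, we also prove asymptotic completeness for every such $U$.
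\end{abstract}
\maketitle

\section{Introduction}

This paper determines how large a rough perturbation may be if it is to preserve the absolutely continuous spectrum of a Schr\"odinger operator with repulsive quadratic potential. The Hamiltonians are
\begin{equation}\label{eq:H}
H_0=-\Delta+U(x)\quad;\quad H=H_0+V(x)\quad;\quad x\in\R^n,\ n\ge1,
\end{equation}
where $U$ is a real polynomial of degree two whose Hessian has at least one negative eigenvalue. The model case is $U=-|x|^2$. In general, the other directions may be repulsive, confining or free, and may carry a constant electric field. After a translation, a dilation and an affine change of the energy, we can write
\begin{equation}\label{eq:U}
U(x)=-|x|^2+|Bx|^2+E\cdot x,\qquad B={}^tB\ge0,\quad \ker B\ne\{0\},\quad E\in\Ran B .
\end{equation}
We use this form throughout. A typical classical trajectory grows like $e^{2t}$, so the quantity
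\begin{equation*}
\rho(x)=\tfrac12\ln\<x\>,\qquad \<x\>=(1+|x|^2)^{1/2},
\end{equation*}
increases like $t$. The decay of $V$ should therefore be measured in powers of $\ln\<x\>$:
\begin{equation}\label{eq:decay}
|V(x)|\lesssim\<\ln\<x\>\>^{-\gamma}.
\end{equation}

The scattering theory of \eqref{eq:H} is due to J.-F.~Bony, R.~Carles, D.~H\"afner and L.~Michel \cite{BCHM}. For $\gamma>1$, they proved that the wave operators exist, and that they are complete if the Hessian of $U$ is invertible. For $\gamma\le1$ the usual wave operators need not exist, as shown by A.~Ishida \cite{Is}. The stationary theory of repulsive Hamiltonians was developed by K.~Itakura \cite{It1,It2}; there, a long range part of $V$ is allowed only with a condition on its derivative.

In dimension one, it is well known that the absolutely continuous spectrum outlives the short range condition. For $-d^2/dx^2+V$, the critical decay exponent is $1/2$ \cite{CK98,Re,KLS}, and P.~Deift and R.~Killip \cite{DK} proved that $V\in L^2$ is enough. For the Stark Hamiltonian on the line, M.~Christ and A.~Kiselev \cite{CK03} found the optimal conditions of decay and of H\"older regularity; see also \cite{Ki}. B.~Simon \cite{Si} conjectured that the $L^2$ theorem extends to $-\Delta+V$ in higher dimension, under the condition $\int V^2\<x\>^{1-n}dx<\infty$. S.~Denisov \cite{De06} proved the analogous statement on the Cayley tree. In $\R^n$, the positive results which reach the exponent $1/2$ use additional structure, such as oscillations or angular regularity (see \cite{LNS,Pe} and the survey \cite{De12}). Recently, S.~Becker and M.~Yang \cite{BY} disproved the conjecture for all $n\ge2$, by means of weak lenses which steer the waves towards reflecting barriers.

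We show that for \eqref{eq:H}, the $L^2$ threshold is valid in every dimension, with no structure assumed on $V$. As in \cite{BCHM}, we allow local singularities. Throughout the paper, $V=V_1+V_2$ with $V_1$, $V_2$ real-valued and measurable, and
\begin{equation}\label{eq:V}
V_1\text{ is compactly supported and $\Delta$--compact}\quad;\quad V_2\text{ is bounded}.
\end{equation}
At bounded energy, the wavelength near $x$ is at least of order $1/|x|$. We measure the oscillation of $V_2$ at this scale: for $j\ge0$, let $S_j=\{e^j\le\<x\><e^{j+1}\}$ and
\begin{equation*}
w_j=\sup\big\{|V_2(x)-V_2(y)|\ ;\ x\in S_j,\ |x-y|\le e^{-j}\big\}.
\end{equation*}
Our \emph{$L^2$ condition} is
\begin{equation}\label{eq:L2}
\sum_{j\ge0}w_j^2<\infty .
\end{equation}
By the triangle inequality, it is not affected by the changes of variables leading to \eqref{eq:U}. Here is our main result.

\begin{theo}[The $L^2$ theorem]\label{th:main}
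Let $n\ge1$, and assume \eqref{eq:U}, \eqref{eq:V} and \eqref{eq:L2}. Then the absolutely continuous part of $H$ is unitarily equivalent to $H_0$. In particular $\sigma_{\rm ac}(H)=\R$, with multiplicity two if $n=1$ and infinite multiplicity if $n\ge2$.
\end{theo}

Condition \eqref{eq:L2} holds in each of the following cases, and for sums of such potentials:
\begin{itemize}
\item[(a)] $\sum_j\sup_{S_j}|V_2|^2<\infty$. For instance, $V_2$ satisfies \eqref{eq:decay} with $\gamma>1/2$. No regularity is required.
\item[(b)] $|V_2(x)-V_2(y)|\lesssim\big|\ln|x-y|\big|^{-\gamma}$ for $|x-y|\le1/2$, with $\gamma>1/2$. No decay is required. This includes all bounded H\"older potentials, whether periodic, random or of $N$--body type.
\end{itemize}
To our knowledge, for $n\ge2$ and rough $V$, the published results stop at $\gamma>1$, even for $U=-|x|^2$. Neither (a) nor (b) can be improved:

\begin{theo}[Optimality]\label{th:opt}
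Let $n\ge1$ and $U=-|x|^2$. Let $(a_j)_{j\geq0}$ be a bounded nonnegative sequence with $\sum a_j^2=\infty$. There exists a smooth radial potential $V$, with $|V|\le a_j$ on $S_j$ for all $j$, such that $H$ has no absolutely continuous spectrum. If $a_j=(1+j)^{-1/2}$, one can have in addition $|V(x)-V(y)|\lesssim\big|\ln|x-y|\big|^{-1/2}$ for $|x-y|\le1/2$.
\end{theo}

The reason for Theorem~\ref{th:main} can be seen classically. Let $L=(\xi-x,Bx)$. This vector vanishes on the fastest outgoing trajectories. On an energy level, we have
\begin{equation*}
\frac{d}{dt}\rho(x(t))=\frac{x\cdot\xi}{\<x\>^2}=1-\frac12\theta^2+\O(\<x\>^{-1}),\qquad\text{where }\theta=\frac{|L|}{\<x\>}.
\end{equation*}
Thus no particle outruns the front $\rho=t+\O(1)$, and a particle keeps up with it exactly when $\int\theta^2dt<\infty$. Near the front, the free flow contracts $\theta$ exponentially, while the potential increases it at a rate $w_j$, with $j\approx2t$. So $\theta$ should remain of size $w_j$, and the total delay should be of order $\sum w_j^2$. The exponential contraction is what prevents weak lenses from steering the wave. It is absent for $-\Delta$.

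To turn this into a proof, we construct the limit of $\rho(x(t))-t$. It refines the asymptotic velocity of \cite{BCHM}, which is the limit of $\ln\<x(t)\>/t$. Let $D=-i\nabla$, let $\Pi$ be the orthogonal projection onto $\ker B$, and let $C_\infty(\R)$ be the space of continuous functions vanishing at infinity. We set
\begin{equation*}
\Omega_\tau=e^{i\tau H}e^{-i\tau H_0},\qquad T_0^+=\tfrac12\ln\big|\tfrac12\Pi(x+D)\big| .
\end{equation*}

\begin{theo}[Asymptotic position]\label{th:pos}
Assume \eqref{eq:U} and \eqref{eq:V}. There exist a closed subspace $\Hc^+\subset L^2(\R^n)$ which reduces $H$, and a self-adjoint operator $T^+$ on $\Hc^+$, such that:
\begin{itemize}
\item[(i)] For $f\in C_\infty(\R)$, $\displaystyle\slim_{t\to+\infty}e^{itH}f(\rho-t)e^{-itH}=f(T^+)$, where $f(T^+)$ is extended by $0$ on $(\Hc^+)^\perp$.
\item[(ii)] On $\Hc^+$, the pair $(H,T^+)$ is unitarily equivalent to $(D_\sigma,\sigma)$ acting on $L^2(\R_\sigma;\hh)$, for some Hilbert space $\hh$, possibly $\{0\}$.
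\item[(iii)] If $V=0$, then $\Hc^+=L^2(\R^n)$ and $T^+=T_0^+$.
\item[(iv)] If \eqref{eq:L2} holds, then for $f\in C_\infty(\R)$,
\begin{equation}\label{eq:inter}
\slim_{\tau\to+\infty}\Omega_\tau^*f(T^+)\Omega_\tau=f(T_0^+),
\end{equation}
and the pair $(H,T^+)$ on $\Hc^+$ is unitarily equivalent to $(H_0,T_0^+)$.
\end{itemize}
\end{theo}

The existence of $T^+$ is obtained by the method of propagation estimates \cite{DG}, and the use of a translation representation goes back to P.~Lax and R.~Phillips \cite{LP}. In dimension one, the link between the Szeg\H{o} class and propagation near the wave front was studied by R.~Bessonov and S.~Denisov \cite{BD}. The main new step is the radiation estimate of Proposition~\ref{prop:rad}, which gives (iv). We use neither sum rules nor asymptotics of Green's functions.

Finally, we remove the invertibility assumption from the completeness theorem of \cite{BCHM}. Let $x'$ be the projection of $x$ onto the non-confining directions, that is, onto the span of the eigenvectors of the Hessian of $U$ with nonpositive eigenvalue. Let $\Hc_c(H)$ be the continuous subspace of $H$.

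\begin{theo}[Asymptotic completeness]\label{th:AC}
Assume \eqref{eq:U}, \eqref{eq:V}, and the short range condition
\begin{equation}\label{eq:SR}
\int_1^\infty\sup_{|x'|\ge r}|V_2(x)|\,\frac{dr}r<\infty .
\end{equation}
Then the wave operators $\Omega^\pm=\slim_{\tau\to\pm\infty}\Omega_\tau$ exist, and $\Ran\Omega^\pm=\Hc_c(H)=\Hc^+$. The singular continuous spectrum of $H$ is empty. Its eigenvalues have finite multiplicity and no finite accumulation point.
\end{theo}

Let us point out three limitations. Condition \eqref{eq:L2} is uniform in the angular variable; we make no claim for a condition averaged over spheres. Under \eqref{eq:L2} alone, $H$ may have eigenvalues, and $\Hc^+$ may be smaller than the absolutely continuous subspace (Remark~\ref{rem:WvN}). Lastly, we do not treat the potentials $-|x|^\alpha$ with $\alpha<2$, for which the contraction of $\theta$ is only polynomial.

The plan is the following.
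\begin{itemize}
\item Section~\ref{sec:elem} collects facts on the domain and on the free dynamics, and splits $V$ into a smooth part and a small part.
\item In Section~\ref{sec:pos}, we prove propagation estimates at the front and construct $T^+$.
\item Section~\ref{sec:rad} contains the radiation estimate, and ends the proofs of Theorems~\ref{th:main} and \ref{th:pos}.
\item Theorem~\ref{th:opt} is proved in Section~\ref{sec:opt}, and Theorem~\ref{th:AC} in Section~\ref{sec:AC}.
\end{itemize}
We denote by $\|\cdot\|$ the $L^2$ norm. The scalar product is antilinear in its first argument.

\section{Elementary properties}\label{sec:elem}

\subsection{Domain}

By the Faris--Lavine theorem \cite[Theorem~X.38]{RS}, $H_0$ is essentially self-adjoint on $C_0^\infty(\R^n)$. The next lemma expresses that $|\xi|\lesssim\<x\>$ at bounded energy.

\begin{lem}\label{lem:ell}
\begin{itemize}
\item[(i)] Let $h>0$ be bounded and Lipschitz, with $|\nabla h|\lesssim h$. Then
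\begin{equation*}
\|hDu\|\lesssim\|h\<x\>u\|+\|H_0u\|,\qquad u\in D(H_0).
\end{equation*}
\item[(ii)] The operators $\<x'\>^{-1}x$ and $\<x'\>^{-1}D$, hence also $\<x\>^{-1}D$, are bounded from $D(H_0)$ to $L^2$.
\item[(iii)] Let $\Gamma$ be smooth. The multiplication by $\Gamma$ is bounded on $D(H_0)$, with a norm controlled by the suprema of $|\Gamma|$, $\<x\>|\nabla\Gamma|$ and $|\Delta\Gamma|$, if these are finite.
\end{itemize}
\end{lem}

\begin{proof}
For $u\in C_0^\infty$, we have $\re\<h^2u,H_0u\>=\|hDu\|^2+2\re\int h\bar u\,\nabla h\cdot\nabla u+\int h^2U|u|^2$. Hence
\begin{equation*}
\frac12\|hDu\|^2+\int h^2U|u|^2\le C\big(\|hu\|^2+\|H_0u\|^2\big).
\end{equation*}
Since $|U|\lesssim\<x\>^2$, this gives (i) on $C_0^\infty$, and on $D(H_0)$ by density if $h\<x\>$ is bounded. In general, apply this to $he^{-\delta\<x\>}$ and let $\delta\to0$. For (ii), take $h=\<x'\>^{-1}$ and use $U\ge c|x|^2-C\<x'\>^2$, with $c>0$. Point (iii) follows from (ii), since $[H_0,\Gamma]=-2\nabla\Gamma\cdot\nabla-\Delta\Gamma$.
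\end{proof}

In particular, a cut-off $\chi\in C_0^\infty$ maps $D(H_0)$ continuously into $H^2(\R^n)$. So $V_1$ is $H_0$--compact, and
\begin{equation}\label{eq:relbound}
\|V(H_0+iK)^{-1}\|\to0\quad\text{as }K\to+\infty .
\end{equation}
Thus $H$ is self-adjoint on $D(H_0)$, with core $C_0^\infty$, and $\|u\|_H:=\|(H+i)u\|$ is equivalent to the graph norm of $H_0$. By (ii), $\1_{|x'|\le r}$ is $H_0$--compact for each $r$. Therefore $V$ is $H_0$--compact under \eqref{eq:SR}.

We introduce the $2n$ symmetric operators $L$ and the space $\X$ by
\begin{equation*}
L=(D-x,Bx),\qquad\X=\{u\in D(H)\ ;\ \<x\>^{3/2}u\in L^2\},
\end{equation*}
with the natural norm on $\X$. By truncation and regularization, $C_0^\infty$ is dense in $\X$. Lemma~\ref{lem:ell} yields
\begin{equation}\label{eq:Lbound}
\|\<x\>^{-1}Lu\|\lesssim\|u\|_H,\qquad\|Lu\|\lesssim\|\<x\>u\|+\|u\|_H .
\end{equation}

\subsection{The free dynamics}

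The group $e^{-itH_0}$ preserves the Schwartz space $\Sc$. On $\Sc$, the Heisenberg evolution of $(x,D)$ is given by the classical flow, which is affine. From $i[H_0,x]=2D$ and $i[H_0,D]=2x-2B^2x-E$, we get
\begin{equation}\label{eq:comm0}
i[H_0,L]=\Lambda L-(E,0),\qquad\Lambda=2\begin{pmatrix}-1&-B\\B&1\end{pmatrix}.
\end{equation}
The vector $L$ takes its values in $\EE=\C^n\oplus B\C^n$, which is invariant under $\Lambda$. The eigenvalues of $\Lambda$ on $\EE$ are $-2$, and $\pm2\sqrt{1-b^2}$ where $b$ runs over the \emph{positive} eigenvalues of $B$. All have real part less than $2$. So there is $\kappa\in\,]0,1[$ such that, for $t\ge0$ and $\varphi\in\Sc$,
\begin{equation}\label{eq:contr}
\big\|e^{t\Lambda}|_\EE\big\|\lesssim e^{(2-\kappa)t},\qquad\|Le^{-itH_0}\varphi\|\le C_\varphi\,e^{(2-\kappa)t}.
\end{equation}

\begin{lem}\label{lem:free}
For $f\in C_\infty(\R)$, $e^{itH_0}f(\rho-t)e^{-itH_0}\to f(T_0^+)$ strongly as $t\to+\infty$. The operator $T_0^+$ has Lebesgue spectrum on $\R$, of multiplicity $d_0=2$ if $n=1$ and $d_0=\infty$ if $n\ge2$.
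\end{lem}

\begin{proof}
Let $x(t)=e^{itH_0}xe^{-itH_0}$ and $X=\frac12\Pi(x+D)$. We have $\Pi x(t)=\Pi(x\cosh2t+D\sinh2t)$, and the coefficients of $(1-\Pi)x(t)$ are $o(e^{2t})$. Hence $e^{-4t}\<x(t)\>^2\to|X|^2$ on $\Sc$. Conjugation by $e^{i|x|^2/2}$ and the Fourier transform change $X$ into $\frac12\Pi x$ and preserve $\Sc$. So $\Sc$ is a core for $|X|^2$, and the convergence holds in the strong resolvent sense \cite[Theorem~VIII.25]{RS}. It remains to apply the bounded continuous function $s\mapsto f(\frac14\ln s)$, extended by $0$ for $s\le0$. The multiplicity is read off from $\frac12\ln|\frac12\Pi x|$ in polar coordinates on $\ker B$.
\end{proof}

\subsection{Splitting the potential}

\begin{lem}\label{lem:split}
Assume \eqref{eq:L2}. There exist a smooth bounded real function $W$, and a bounded Lipschitz function $\e>0$ with $|\nabla\e|\lesssim\e$, such that
\begin{equation*}
|V_2-W|\lesssim\e,\qquad|\nabla W|\lesssim\<x\>\e,\qquad\sum_j\e_j^2<\infty,\quad\text{where }\e_j=\sup_{S_j}\e .
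\end{equation*}
\end{lem}

\begin{proof}
Set $\e(x)=\<x\>^{-1}+\sum_jw_je^{-|\ln\<x\>-j|}$. Then $|\nabla\e|\lesssim\e$, and $(\e_j)\in\ell^2$ by Young's inequality. Let $(\chi_j)_{j\ge0}$ be a smooth partition of unity with $\chi_j$ supported in $S_{j-1}\cup S_j$ and $|\nabla\chi_j|\lesssim e^{-j}$ (with $S_{-1}=\emptyset$, $w_{-1}=0$). Let $\eta_j(x)=e^{nj}\eta(e^jx)$, where $\eta\ge0$ is a mollifier supported in the unit ball. Since $\int\eta_j=1$ and $\int\nabla\eta_j=0$, we have on the support of $\chi_j$
\begin{equation*}
|V_2-\eta_j*V_2|+e^{-j}|\nabla(\eta_j*V_2)|\lesssim w_{j-1}+w_j\lesssim\e .
\end{equation*}
Take $W=\sum_j\chi_j\,(\eta_j*V_2)$. The terms of $\nabla W$ which contain $\nabla\chi_j$ are bounded, and $\<x\>\e\ge1$.
\end{proof}

\section{Asymptotic position}\label{sec:pos}

In this section, we only assume \eqref{eq:U} and \eqref{eq:V}. We write $u_t=e^{-itH}u$.

\subsection{The basic identity}

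The following is the quantum form of the relation $\dot\rho\approx1-\theta^2/2$. Notice that $V$ does not appear in it.

\begin{lem}\label{lem:id}
Let $f\in C^\infty(\R;\R)$ be bounded, as well as its derivatives, and let $g_t=f'(\rho-t)/(2\<x\>^2)$. For $u\in D(H)$,
\begin{equation}\label{eq:id}
\frac d{dt}\<u_t,f(\rho-t)u_t\>=-\int g_t|Lu_t|^2\,dx+r_t(u_t),
\end{equation}
where $r_t$ is the quadratic form
\begin{equation*}
r_t(u)=\re\<g_tu,H_0u\>+\int\Big(\frac12\Delta g_t-(2+E\cdot x)g_t\Big)|u|^2\,dx .
\end{equation*}
With $\widetilde f=|f'|+|f''|+|f'''|$, and a constant independent of $f$,
\begin{equation}\label{eq:r}
|r_t(u)|\lesssim\big\|\widetilde f(\rho-t)\<x\>^{-2}u\big\|\,\|u\|_H+\int\widetilde f(\rho-t)\<x\>^{-1}|u|^2\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma=f(\rho-t)$ and $g=g_t$, so that $\partial_t\Gamma=-2\<x\>^2g$ and $\nabla\Gamma=xg$. The left hand side of \eqref{eq:id} is $q(u_t)$, where
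\begin{equation*}
q(u)=\<u,(\partial_t\Gamma)u\>+i\<Hu,\Gamma u\>-i\<\Gamma u,Hu\>.
\end{equation*}
By \eqref{eq:Lbound}, both sides of \eqref{eq:id} are quadratic forms which are continuous on $D(H)$. So we may compare them on $C_0^\infty$. There,
\begin{equation*}
q(u)=\int g\big(2\re(\bar u\,x\cdot Du)-2\<x\>^2|u|^2\big)=\int g\big(|Du|^2-|x|^2|u|^2-2|u|^2-|(D-x)u|^2\big).
\end{equation*}
On the other hand, by \eqref{eq:U} and an integration by parts,
\begin{equation*}
\int g\big(|Du|^2-|x|^2|u|^2\big)=\re\<gu,H_0u\>+\int\Big(\frac12\Delta g-g|Bx|^2-g\,E\cdot x\Big)|u|^2 .
\end{equation*}
This proves \eqref{eq:id}. Estimate \eqref{eq:r} follows from $|g|+|\Delta g|\lesssim\widetilde f(\rho-t)\<x\>^{-2}$.
\end{proof}

Since $\<x\>^{-1}=e^{-2t}e^{-2(\rho-t)}$, we deduce from \eqref{eq:r}:
\begin{equation}\label{eq:r2}
\text{if }\widetilde f(\sigma)\lesssim e^{2\sigma},\quad\text{then}\quad|r_t(u)|\lesssim e^{-2t}\|u\|_H^2 .
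\end{equation}

\subsection{Propagation estimates}

Let $f_0(\sigma)=(1+e^{-2\sigma})^{-1}$, and $Q_t(u)=\int f_0'(\rho-t)\<x\>^{-2}|Lu_t|^2dx$. Note that $f_0'>0$.

\begin{prop}\label{prop:prop}
\begin{itemize}
\item[(i)] For $u\in D(H)$, $\displaystyle\int_0^\infty Q_t(u)\,dt\lesssim\|u\|_H^2$.
\item[(ii)] For $u\in\X$, and uniformly in $0\le\tau\le t$,
\begin{equation*}
e^{-3t}\big\|\<x\>^{3/2}e^{-i(t-\tau)H}u\big\|\lesssim e^{-3\tau}\|\<x\>^{3/2}u\|+\|u\|_H .
\end{equation*}
\end{itemize}
\end{prop}

\begin{proof}
For (i), integrate \eqref{eq:id} with $f=f_0$, and use \eqref{eq:r2}.

For (ii), take $f(\sigma)=e^{6\sigma}/(1+\delta e^{6\sigma})$, with $\delta>0$. Then $f'\ge0$, $f\le e^{6\sigma}$, and $\widetilde f\lesssim f$ uniformly in $\delta$. With $f=f(\rho-t)$, we thus have
\begin{equation*}
f\<x\>^{-1}\le e^{-2t}f^{2/3},\qquad f\<x\>^{-2}\le e^{-4t}f^{1/3},\qquad f^{2/3}\le1+f .
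\end{equation*}
Let $m(t)=\int f(\rho-t)|e^{-i(t-\tau)H}u|^2dx$. By \eqref{eq:id} and \eqref{eq:r}, $m'(t)\le Ce^{-2t}\big(m(t)+\|u\|_H^2\big)$ for $t\ge0$. Gronwall's lemma gives $m(t)\lesssim m(\tau)+\|u\|_H^2$. Now let $\delta\to0$, and recall that $e^{6(\rho-t)}=e^{-6t}\<x\>^3$.
\end{proof}

As $H$ commutes with complex conjugation, (ii) shows that $e^{-itH}$ preserves $\X$ for all $t\in\R$, with locally uniform bounds. By interpolation, $t\mapsto\<x\>u_t$ is continuous in $L^2$ for $u\in\X$. By \eqref{eq:Lbound}, so is $t\mapsto Lu_t$.

\subsection{Construction of $T^+$}

\begin{proof}[Proof of Theorem~\ref{th:pos}, (i)--(iii)]
Let $f\in C_0^\infty(\R;\R)$ and $\Theta(t)=e^{itH}f(\rho-t)e^{-itH}$. We have $|f'|\lesssim f_0'$. Polarize \eqref{eq:id}, then use \eqref{eq:r2}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:prop}\,(i). For $u,v\in D(H)$ and $0\le t\le t'$, this gives
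\begin{equation*}
\big|\<v,(\Theta(t')-\Theta(t))u\>\big|\lesssim\|v\|_H\bigg(\Big(\int_t^\infty Q_s(u)\,ds\Big)^{1/2}+e^{-2t}\|u\|_H\bigg).
\end{equation*}
Take $v=(\Theta(t')-\Theta(t))u$. By Lemma~\ref{lem:ell}\,(iii), $\|v\|_H\lesssim\|u\|_H$ uniformly in $t,t'$. So $\Theta(t)u$ converges as $t\to+\infty$.

By density, $\pi(f)=\slim e^{itH}f(\rho-t)e^{-itH}$ exists for all $f\in C_\infty(\R)$, and $\pi$ is a $*$--homomorphism. Let $\Hc^+$ be the closed span of the ranges of the $\pi(f)$. On $\Hc^+$, $\pi$ is a nondegenerate representation of $C_\infty(\R)$. It is therefore the functional calculus of a unique self-adjoint operator $T^+$. This is (i).

A shift of the time variable gives $e^{isH}\pi(f)e^{-isH}=\pi(f(\cdot+s))$. Hence $\Hc^+$ reduces $H$, and $e^{isH}T^+e^{-isH}=T^++s$ on $\Hc^+$. These are the Weyl relations, and (ii) is the Stone--von Neumann theorem \cite[Theorem~VIII.14]{RS}. Point (iii) is Lemma~\ref{lem:free}.
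\end{proof}

\section{The radiation estimate}\label{sec:rad}

We now assume \eqref{eq:L2}. With the notations of Lemma~\ref{lem:split}, we set
\begin{equation*}
N(u)=\|\<x\>\e u\|+\|u\|_H,\qquad Z=V-W=V_1+(V_2-W).
\end{equation*}

\subsection{The commutator with $L$}

The commutator $[V,D]$ is only a distribution. We let its derivative fall on the test function.

\begin{lem}\label{lem:comm}
For $u,v\in\X$, we have the identity in $\EE$
\begin{equation}\label{eq:comm}
i\<Hv,Lu\>-i\<Lv,Hu\>=\Lambda\<v,Lu\>+F(v,u),
\end{equation}
where $F$ is a sesquilinear map with values in $\C^n\oplus\{0\}$, and
\begin{equation}\label{eq:F}
|F(v,u)|\lesssim\|v\|_H\,N(u).
\end{equation}
\end{lem}

\begin{proof}
For $u,v\in C_0^\infty$, \eqref{eq:comm0} gives \eqref{eq:comm} with
\begin{equation*}
F(v,u)=\big(-\<v,(E+\nabla W)u\>+i\<Zv,Du\>-i\<Dv,Zu\>\,,\,0\big).
\end{equation*}
The first term satisfies \eqref{eq:F}, since $|\nabla W|\lesssim\<x\>\e$. The contribution of $V_2-W$ is controlled by
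\begin{equation*}
\|v\|\,\|\e Du\|+\|\<x\>^{-1}Dv\|\,\|\<x\>\e u\|\lesssim\|v\|_HN(u),
\end{equation*}
by Lemma~\ref{lem:ell}\,(i) with $h=\e$, and (ii). As $V_1$ has compact support, its contribution is controlled by
\begin{equation*}
\|V_1v\|\,\|\<x\>^{-1}Du\|+\|\<x\>^{-1}Dv\|\,\|V_1u\|\lesssim\|v\|_H\|u\|_H .
\end{equation*}
All the terms of \eqref{eq:comm} are continuous on $\X\times\X$, and we conclude by density.
\end{proof}

We draw two consequences. The first is a Duhamel estimate for $Lu_t$ in a weak norm. The second recovers the $L^2$ norm, after a regularization in energy.

\begin{lem}\label{lem:duh}
For $u\in\X$ and $\tau\le t$,
\begin{equation*}
\|(H-i)^{-1}Lu_t\|\lesssim e^{(2-\kappa)(t-\tau)}\|Lu_\tau\|+\int_\tau^te^{(2-\kappa)(t-s)}N(u_s)\,ds .
\end{equation*}
\end{lem}

\begin{proof}
Let $v\in\X$ and $Y(s)=\<v_s,Lu_s\>\in\EE$. The maps $s\mapsto u_s,v_s$ are $C^1$ in $L^2$, and $s\mapsto Lu_s,Lv_s$ are continuous. So $Y$ is differentiable, and \eqref{eq:comm} reads $Y'=\Lambda Y+F(v_s,u_s)$. By \eqref{eq:contr} and \eqref{eq:F}, $|\<v_t,Lu_t\>|$ is at most $C\|v_t\|_H$ times the right hand side of the lemma. Since $v_t$ is an arbitrary element of $\X$, which is dense in $D(H)$, the lemma follows.
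\end{proof}

\begin{lem}\label{lem:reg}
Fix $K>\max(3,2\|\Lambda\|)$. Let $\varphi\in\X$, and
\begin{equation}\label{eq:psi}
\psi=(1+iH/K)^{-1}\varphi=K\int_0^\infty e^{-Ks}e^{-isH}\varphi\,ds .
\end{equation}
Then $\psi\in\X$, and $\|L\psi\|\le C_K\big(\|(H-i)^{-1}L\varphi\|+N(\psi)\big)$.
\end{lem}

\begin{proof}
Since $K>3$, Proposition~\ref{prop:prop}\,(ii) shows that $\psi\in\X$. Insert $iH\psi=K(\varphi-\psi)$ into \eqref{eq:comm}:
\begin{equation*}
\<(K-iH)v,L\psi\>=\Lambda\<v,L\psi\>+K\<v,L\varphi\>+F(v,\psi).
\end{equation*}
By \eqref{eq:F}, this extends to all $v\in D(H)$. In the $k$-th component of this identity, take $v=v_k:=(K-iH)^{-1}(L\psi)_k$. We have $\|v_k\|\le K^{-1}\|(L\psi)_k\|$ and $\|v_k\|_H\lesssim\|(L\psi)_k\|$. Summing over $k$, we get
\begin{equation*}
\|L\psi\|^2\le\frac{\|\Lambda\|}K\|L\psi\|^2+C_K\|L\psi\|\big(\|(H-i)^{-1}L\varphi\|+N(\psi)\big).
\end{equation*}
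The first term on the right is absorbed by the left hand side.
\end{proof}

\subsection{The estimate}

Fix $\varphi\in\Sc$, and $K$ as in Lemma~\ref{lem:reg}. We let $\varphi$ evolve freely up to time $\tau$, then switch on the perturbation. For $0\le\tau\le t$, we thus set
\begin{equation*}
\varphi_{t,\tau}=e^{-i(t-\tau)H}e^{-i\tau H_0}\varphi=e^{-itH}\Omega_\tau\varphi,\qquad\psi_{t,\tau}=(1+iH/K)^{-1}\varphi_{t,\tau}.
\end{equation*}

\begin{prop}[Radiation estimate]\label{prop:rad}
There exists $\mu\in L^2(\R_+)$, depending on $\varphi$ and $K$ but not on $\tau$, such that
\begin{equation*}
\|L\psi_{t,\tau}\|\le e^{2t}\mu(t),\qquad0\le\tau\le t .
\end{equation*}
\end{prop}

\begin{proof}
The constants below depend on $\varphi$ and $K$, but not on $t$ or $\tau$. We have $\|\varphi_{t,\tau}\|_H\lesssim\|(H_0+i)\varphi\|$. Apply Proposition~\ref{prop:prop}\,(ii), first to $H_0$ on $[0,\tau]$, then to $H$ on $[\tau,t]$. This gives $\|\<x\>^{3/2}\varphi_{t,\tau}\|\lesssim e^{3t}$. By \eqref{eq:psi}, the same bounds hold for $\psi_{t,\tau}$. If $u$ is either of these two vectors, we infer $\|\1_{S_j}u\|^2\lesssim\min(1,e^{6t-3j})$. Hence
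\begin{equation}\label{eq:nu}
e^{-4t}N(u)^2\lesssim e^{-4t}+\sum_j\e_j^2e^{2j-4t}\min(1,e^{6t-3j})\le e^{-4t}+\sum_j\e_j^2e^{-|j-2t|}=:\nu(t)^2 .
\end{equation}
Since $\sum\e_j^2<\infty$, we have $\nu\in L^2(\R_+)$.

By \eqref{eq:contr}, $\|L\varphi_{\tau,\tau}\|\lesssim e^{(2-\kappa)\tau}$. Lemmas~\ref{lem:duh} and \ref{lem:reg}, with \eqref{eq:nu}, now give
\begin{equation*}
e^{-2t}\|L\psi_{t,\tau}\|\lesssim e^{-\kappa t}+\int_0^te^{-\kappa(t-s)}\nu(s)\,ds+\nu(t).
\end{equation*}
The right hand side is in $L^2(\R_+)$ by Young's inequality.
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and \ref{th:pos}}

It remains to prove Theorem~\ref{th:pos}\,(iv), and to deduce Theorem~\ref{th:main}.

\smallskip
\noindent{\bf First step.} We prove \eqref{eq:inter}. Let $f\in C_0^\infty(\R;\R)$ and $\varphi\in\Sc$. In Lemma~\ref{lem:id}, we then have $|g_t|\lesssim e^{-4t}$. Apply that lemma to the solution $t\mapsto\psi_{t,\tau}$. By \eqref{eq:r2} and Proposition~\ref{prop:rad},
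\begin{equation*}
\sup_{t\ge\tau}\big|\<\psi_{t,\tau},f(\rho-t)\psi_{t,\tau}\>-\<\psi_{\tau,\tau},f(\rho-\tau)\psi_{\tau,\tau}\>\big|\lesssim\int_\tau^\infty\big(\mu(s)^2+e^{-2s}\big)ds .
\end{equation*}
For fixed $K$, the right hand side goes to $0$ as $\tau\to\infty$. Moreover, $\|\psi_{t,\tau}-\varphi_{t,\tau}\|\le K^{-1}\|H\varphi_{t,\tau}\|\le C/K$, with $C$ independent of $t$, $\tau$ and $K$. So we may replace $\psi$ by $\varphi$ in the left hand side, up to an error $\O(1/K)$. Let $t\to\infty$, then $\tau\to\infty$, then $K\to\infty$. We obtain
\begin{equation*}
\<\Omega_\tau\varphi,f(T^+)\Omega_\tau\varphi\>-\<e^{-i\tau H_0}\varphi,f(\rho-\tau)e^{-i\tau H_0}\varphi\>\longrightarrow0\quad\text{as }\tau\to\infty .
\end{equation*}
By Lemma~\ref{lem:free}, $\Omega_\tau^*f(T^+)\Omega_\tau$ thus converges weakly to $f(T_0^+)$. Applying this to $f^2$, we see that its square converges weakly to $f(T_0^+)^2$. So the convergence is strong. It extends to $C_\infty(\R)$ by density.

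\smallskip
\noindent{\bf Second step.} We compute $d=\dim\hh$. Fix $f\in C_0^\infty(\R)$ with $\|f\|_{L^2}=1$, and let $K>0$. By Theorem~\ref{th:pos}\,(ii), applied to $H$ and to $H_0$, the following Hilbert--Schmidt norms are explicit:
\begin{equation*}
\|f(T^+)(H+iK)^{-1}\|_{\rm HS}^2=\frac d{2K},\qquad\|f(T_0^+)(H_0+iK)^{-1}\|_{\rm HS}^2=\frac{d_0}{2K}.
\end{equation*}
Here $d_0$ is the multiplicity given by Lemma~\ref{lem:free}. Now write
\begin{equation*}
\Omega_\tau^*f(T^+)\Omega_\tau(H_0+iK)^{-1}=\Omega_\tau^*\,f(T^+)(H+iK)^{-1}\,e^{i\tau H}\big(1+V(H_0+iK)^{-1}\big)e^{-i\tau H_0}.
\end{equation*}
By Fatou's lemma, the Hilbert--Schmidt norm is lower semicontinuous for strong convergence. So \eqref{eq:inter} yields $d_0\le d\,\big(1+\|V(H_0+iK)^{-1}\|\big)^2$. By \eqref{eq:relbound}, $d\ge d_0$.

If $n\ge2$, this means that $d=\infty$. Then $H|_{\Hc^+}$ has Lebesgue spectrum of countably infinite multiplicity. Adding an absolutely continuous operator on a separable space does not change this property. If $n=1$, $H$ is a second order ordinary differential operator, so its spectral multiplicity is at most two. Hence $d=2$, and $H$ has no absolutely continuous spectrum on $(\Hc^+)^\perp$. In both cases $d=d_0$, and the absolutely continuous part of $H$ is unitarily equivalent to $H_0$. Both theorems are proved.\qed

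\section{Optimality}\label{sec:opt}

We prove Theorem~\ref{th:opt} with a random potential which resonates with the free oscillations. The method is that of \cite{KLS,CK03}, and the last step is in the spirit of \cite{LS}.

We may assume that $a_j\to0$. Otherwise, replace $a_j$ by $a_j(1+\sum_{k\le j}a_k^2)^{-1/2}$, whose squares are still not summable. Fix $\chi\in C_0^\infty(]0,1/2[\,;[0,1])$, not identically zero. Let the $\vartheta_j$ be independent and uniformly distributed on $[0,2\pi]$. With $r=|x|$, set
\begin{equation*}
V(x)=\sum_{j\ge1}a_j\,\chi(\ln r-j)\cos(r^2+\vartheta_j).
\end{equation*}
The $j$-th term is supported in $S_j$. If $a_j=(1+j)^{-1/2}$, the modulus of continuity is as stated. Indeed, for $\delta=|x-y|$, use $|V|\lesssim|\ln\delta|^{-1/2}$ if $|x|\ge\delta^{-1/2}$, and $|\nabla V|\lesssim\delta^{-1/2}$ otherwise.

Expanding in spherical harmonics (in even and odd functions if $n=1$), we write $H$ as a direct sum of countably many half-line operators. Adding a Dirichlet condition at $r=1$ is a finite rank perturbation of their resolvents, and the part on $]0,1[$ has discrete spectrum. By the Kuroda--Birman theorem \cite[Theorem~XI.9]{RS}, it suffices to show that for each $c\in\R$, the Dirichlet operator
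\begin{equation*}
h=-\frac{d^2}{dr^2}-r^2+\frac c{r^2}+V\quad\text{on }L^2(]1,\infty[)
\end{equation*}
has almost surely no absolutely continuous spectrum. For $\lambda\in\R$, let $u_\lambda$ be the solution of the differential equation $hu=\lambda u$ with $u(1)=0$ and $u'(1)=1$.

\smallskip
\noindent{\bf First step.} We average the equation. Fix $\lambda$, and set
\begin{equation*}
s=\ln r,\qquad\Phi=\frac{r^2+\lambda s}2,\qquad z(s)=\frac12e^{-i\Phi}\big(r^{1/2}u_\lambda-ir^{-1/2}u_\lambda'\big).
\end{equation*}
Then $z$ does not vanish, $u_\lambda=r^{-1/2}(ze^{i\Phi}+\bar ze^{-i\Phi})$, and a direct computation gives
\begin{equation*}
\frac{dz}{ds}=\frac{1+i\lambda}2e^{-2i\Phi}\bar z-\frac i2\big(V+ce^{-2s}\big)\big(z+e^{-2i\Phi}\bar z\big).
\end{equation*}
In particular $|dz/ds|\lesssim|z|$. On $[j,j+1]$, expand the cosine in $V$. Apart from the term containing $ce^{-2s}$, all the terms but one carry a factor $e^{imr^2}$ with $m\in\{1,-1,-2\}$. After one integration by parts, their integrals over any subinterval are $\O(e^{-2j})|z(j)|$. By Gronwall's lemma, on $[j,j+1]$, $z$ differs by $\O(e^{-2j})|z(j)|$ from the solution of
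\begin{equation}\label{eq:av}
\frac{dy}{ds}=-\frac i4a_j\chi(s-j)e^{i(\vartheta_j-\lambda s)}\,\bar y,\qquad y(j)=z(j).
\end{equation}
These estimates are uniform in the $\vartheta_k$. The function $e^{-i\vartheta_j/2}y$ solves a trace-free real linear system which does not depend on $\vartheta_j$. Therefore
\begin{equation*}
z(j+1)=p_jz(j)+q_je^{i\vartheta_j}\bar z(j)+\O(e^{-2j})|z(j)|,
\end{equation*}
where $p_j$ and $q_j$ are deterministic, and
\begin{equation*}
|p_j|^2-|q_j|^2=1,\qquad|q_j|=\frac{a_j}4|\widehat\chi(\lambda)|+\O(a_j^2),\qquad\widehat\chi(\lambda)=\int\chi(s)e^{-i\lambda s}ds .
\end{equation*}

\smallskip
\noindent{\bf Second step.} We show that $z(j)$ grows. For large $j$,
\begin{equation*}
\ln|z(j+1)|-\ln|z(j)|=\ln|p_j|+m_j+\O(e^{-2j}),\qquad m_j=\ln\Big|1+\frac{q_j}{p_j}e^{i\vartheta_j}\frac{\bar z(j)}{z(j)}\Big| .
\end{equation*}
The value $z(j)$ depends only on the $\vartheta_k$ with $k<j$, and $|q_j|<|p_j|$. By the mean value property, the $m_j$ are martingale differences. They satisfy $|m_j|\lesssim a_j$. Let $b_j=1+\sum_{k\le j}a_k^2$. Since $\sum a_j^2/b_j^2<\infty$, the series $\sum m_j/b_j$ converges almost surely. By Kronecker's lemma, $\sum_{k\le j}m_k=o(b_j)$. As $\ln|p_j|=\frac12\ln(1+|q_j|^2)$, we get
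\begin{equation*}
\frac{\ln|z(j+1)|}{b_j}\longrightarrow\frac{|\widehat\chi(\lambda)|^2}{32}\quad\text{almost surely}.
\end{equation*}
The entire function $\widehat\chi$ has countably many zeros. By Fubini's theorem, almost surely, $|z(j)|\to\infty$ for almost every $\lambda$.

\smallskip
\noindent{\bf Third step.} Let $\zeta_j(r)=r^{-1/2}e^{ir^2/2}\chi(\ln r-j)$, so that $\|\zeta_j\|=\|\chi\|$. We have
\begin{equation*}
\<\zeta_j,u_\lambda\>=\int\chi(s-j)\big(ze^{i\lambda s/2}+\bar ze^{-ir^2-i\lambda s/2}\big)ds .
\end{equation*}
The second term is $\O(e^{-2j})|z(j)|$, by integration by parts. Since $a_j\to0$, \eqref{eq:av} shows that $z=z(j)(1+o(1))$ on $[j,j+1]$. Thus $|\<\zeta_j,u_\lambda\>|=|z(j)|\big(|\widehat\chi(-\lambda/2)|+o(1)\big)$. Almost surely, this goes to infinity for Lebesgue almost every $\lambda$. On the other hand, if $\varrho$ is the spectral measure of $h$, Parseval's identity reads
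\begin{equation*}
\int|\<\zeta_j,u_\lambda\>|^2d\varrho(\lambda)=\|\chi\|^2 .
\end{equation*}
By Fatou's lemma, the set where $|\<\zeta_j,u_\lambda\>|\to\infty$ has $\varrho$--measure zero. So $\varrho$ is singular, and Theorem~\ref{th:opt} follows.\qed

\section{Asymptotic completeness}\label{sec:AC}

We prove Theorem~\ref{th:AC} by the method of V.~Enss \cite{En,Pr}. The point is that one repulsive direction is enough to define incoming and outgoing states, whatever happens in the other directions.

Let $x_1$ be the coordinate along a unit vector of $\ker B$, and set
\begin{equation*}
A_\pm=D_1\pm x_1,\qquad P_+=\1_{[1,\infty[}(|A_+|),\qquad P_-=1-P_+ .
\end{equation*}
We have $e^{itH_0}A_\pm e^{-itH_0}=e^{\pm2t}A_\pm$, and $A_+$ has no kernel. Hence
\begin{equation}\label{eq:inout}
\slim_{t\to\pm\infty}P_\mp e^{-itH_0}=0 .
\end{equation}
Let $R_0=(H_0+3i)^{-1}$ and $R=(H+3i)^{-1}$.

\begin{lem}\label{lem:enss}
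For $\pm t\ge0$, $\big\|\<x'\>^{-1}R_0e^{-itH_0}P_\pm\big\|\lesssim e^{-|t|}$.
\end{lem}

\begin{proof}
From $R_0^*=i\int_0^\infty e^{-3s}e^{-isH_0}ds$, we get $A_\pm R_0^*=(H_0-(3\mp2)i)^{-1}A_\pm$ on $\Sc$. By the adjoint of Lemma~\ref{lem:ell}\,(ii), $A_\pm R_0^*\<x'\>^{-1}$ is therefore bounded. Let $v=R_0^*\<x'\>^{-1}u$. For $t\ge0$,
\begin{equation*}
\|P_+e^{itH_0}v\|=\big\|\1_{[e^{2t},\infty[}(|A_+|)v\big\|\le e^{-2t}\|A_+v\|\lesssim e^{-2t}\|u\| .
\end{equation*}
Since $[A_+,A_-]=2i$, there is a representation in which $A_+$ is the multiplication by a variable $y$, and $A_-=2D_y$. The Sobolev inequality in $y$ then gives, for $t\le0$,
\begin{equation*}
\|P_-e^{itH_0}v\|=\big\|\1_{[0,e^{2t}[}(|A_+|)v\big\|\lesssim e^{t}\big(\|A_-v\|+\|v\|\big)\lesssim e^{t}\|u\| .
\end{equation*}
The lemma follows by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:AC}]
The operator $RV_1\<x'\>$ is bounded. Split $V_2$ at $|x'|=e^{|t|/2}$. By Lemma~\ref{lem:enss}, for $\pm t\ge0$,
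\begin{equation*}
\|RVR_0e^{-itH_0}P_\pm\|\lesssim e^{-|t|/2}+\sup_{|x'|\ge e^{|t|/2}}|V_2| .
\end{equation*}
This is integrable by \eqref{eq:SR}. We have $\frac d{dt}R\Omega_tR_0=ie^{itH}RVR_0e^{-itH_0}$, and $VR_0$ is compact. So $R\Omega_tR_0P_\pm-RR_0P_\pm$ converges in norm to a compact operator as $t\to\pm\infty$. Moreover $R-R_0$ is compact and $e^{-itH_0}\to0$ weakly, so $\Omega_tR_0-R\Omega_t\to0$ strongly. Thus $\Omega_t$ converges on $\Ran R_0^2P_\pm$ as $t\to\pm\infty$.

The space of vectors on which $\Omega_t$ converges is closed and invariant under $e^{isH_0}$. By \eqref{eq:inout}, the spaces $e^{isH_0}\Ran P_\pm$, $s\in\R$, span a dense subspace for each sign. Hence $\Omega^\pm$ exist. They are isometries which intertwine $H_0$ and $H$, so their ranges are closed and lie in the absolutely continuous subspace of $H$. The above also shows that
\begin{equation*}
\mathcal K=R^2-\Omega^+R_0^2P_+-\Omega^-R_0^2P_-\quad\text{is compact}.
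\end{equation*}

Let $\psi\in\Hc_c(H)$ be orthogonal to $\Ran\Omega^+$. By Wiener's theorem, there are $t_k\to+\infty$ such that $\psi_k=e^{-it_kH}\psi\to0$ weakly. Then $\mathcal K^*\psi_k\to0$, and $(\Omega^+)^*\psi_k=0$. By \eqref{eq:inout},
\begin{equation*}
P_-(R_0^*)^2(\Omega^-)^*\psi_k=P_-e^{-it_kH_0}(R_0^*)^2(\Omega^-)^*\psi\longrightarrow0 .
\end{equation*}
Therefore $\|(R^*)^2\psi\|=\|(R^*)^2\psi_k\|\to0$, and $\psi=0$. This proves $\Ran\Omega^+=\Hc_c(H)$, and the absence of singular continuous spectrum. The case of $\Omega^-$ is symmetric.

Suppose that $(\psi_k)$ is an orthonormal sequence of eigenvectors with bounded eigenvalues. It is orthogonal to $\Ran\Omega^\pm$ and goes weakly to $0$. So $(R^*)^2\psi_k=\mathcal K^*\psi_k\to0$, which is impossible.

Finally, Theorem~\ref{th:pos}\,(i) and (iii) give $f(T^+)\Omega^+=\Omega^+f(T_0^+)$, so $\Ran\Omega^+\subset\Hc^+$. By Theorem~\ref{th:pos}\,(ii), $\Hc^+\subset\Hc_c(H)$.
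\end{proof}

\begin{rema}\label{rem:WvN}
Completeness does not extend to the class \eqref{eq:L2}. We use the construction of von Neumann and Wigner \cite[Section~XIII.13]{RS}. Let $y\not\equiv0$ be a real even solution of $y''+s^2y=0$ on $\R$, and let $J(s)=\int_0^sy^2$. At infinity, $y=\O(|s|^{-1/2})$, $y'=\O(|s|^{1/2})$, and $|J|$ is comparable to $\ln|s|$. The function $u=y/(1+J^2)$ is in $L^2(\R)$, and solves $-u''-s^2u+vu=0$ with
\begin{equation*}
v=-\frac{8Jyy'+2y^4}{1+J^2}+\frac{8J^2y^4}{(1+J^2)^2}.
\end{equation*}
This potential is smooth, with $v=\O(1/\ln|s|)$ and $v'=\O(|s|/\ln|s|)$. So $V(x)=v(x_1)$ satisfies $w_j\lesssim(1+j)^{-1}$ in any dimension. For $n=1$ and $U=-x^2$, $0$ is an eigenvalue of $H$. For $n=2$ and $U=-x_1^2$, $H$ acts as $D_2^2$ on $u\otimes L^2(\R)$. This subspace is absolutely continuous. It is orthogonal to $\Hc^+$, since the position grows only linearly on it.
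\end{rema}

\end{document}
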